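\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\d{{\rm d}}
\def\l{\lambda}
\def\w{\omega}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\vol{{\rm vol}_{WP}}
\def\Aut{{\rm Aut}\,}
\def\WP{Weil-Petersson\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Bounds for the Weil-Petersson volumes]{A short proof of
Grushevsky's bound for the Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
An elementary proof is given of Grushevsky's estimate
$\vol(\M_{g,n})<C^g(2g)!$, where $n\ge1$ is fixed, $g$ is large, and $C$ is
an explicit constant independent of $n$. The volume form is expanded over
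sets of triangles, and each term is bounded by one linear change of
variables. A matching lower bound is also proved, so that for every $n\ge1$
$$\lim_{g\to\infty}\frac{\ln\vol(\M_{g,n})}{g\ln g}=2.$$
\end{abstract}
\maketitle

\section{Introduction}
Penner showed in \cite{wpvol} that the \WP volume of the moduli space
$\M_{g,1}$ is at least $c^g(2g)!$. Grushevsky \cite{gr} then proved an upper
bound $C^g(2g)!$ for any fixed number $n\ge1$ of punctures. He used the
triangle inequalities satisfied by the $\l$-lengths in each of Penner's
cells. After an application of Stokes' theorem, he subdivided the domain,
decomposed the dual graph into ``chains'' and ``wheels'', and integrated out
the edges inductively. Schumacher and Trapani \cite{st} extended the two
bounds to all $n\ge0$.

Much finer results are now known. Mirzakhani \cite{mir} and Mirzakhani and
Zograf \cite{mz} found the large genus asymptotics up to a constant factor,
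which was recently determined in \cite{lx} and \cite{wang}. Lemma 3.2 of
\cite{lx} contains a brief derivation of a factorial upper bound. This line
of argument presupposes Mirzakhani's recursion and identities from
intersection theory, such as the KdV equation.

The work closest to ours, besides \cite{gr}, is that of Budd and Curien
\cite{bc} in genus zero; see also \cite{cde}. They keep a horocycle at just
one puncture, and build Euclidean triangles from the $\l$-lengths. The \WP
measure becomes a multiple of the Lebesgue measure in the angles of these
triangles. As they point out, in higher genus the angles are subject to $2g$
nonlinear constraints.

In this paper we observe that an upper bound does not require understanding
these constraints. The \WP two-form is a sum of forms of square zero, one
for each triangle. Each term of its top power is therefore a product of area
forms of distinct triangles, and its integral is at most a product of areas.
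This is theorem \ref{cell}, whose proof of a few lines replaces sections 3,
5 and 6 of \cite{gr}. From decorated Teichm\"uller theory we only use the
three basic statements in fact \ref{penner}. No recursion for the volumes,
compactification, or cell decomposition theorem is needed. The upper bound
is proved in sections 1--4, the lower bound in section 5, and the result is
stated in theorem \ref{main}.

\section{Decorated Teichm\"uller space}
Fix an oriented surface of genus $g$ with punctures $p_1,\ldots,p_n$, where
$n\ge1$ and $m:=3g-3+n\ge1$. The moduli space $\M_{g,n}$ is the quotient of
the Teichm\"uller space $\T_{g,n}$ by the group of mapping classes fixing
each puncture. Let $\w$ be the \WP symplectic form. Volumes are taken with
respect to $\w^m/m!$, and on $\M_{g,n}$ in the orbifold sense. (The factor
$1/m!$ is implicit in \cite{gr}; compare \cite{st}.)

A {\it decoration} is a choice of a horocycle at each puncture. The
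{\it $\l$-length} of a geodesic arc between punctures is $\exp(\delta/2)$,
where $\delta$ is the signed distance along the arc between the horocycles
at its ends. We use the same letter for an arc and its $\l$-length. For a
triangle $t$ with sides $a,b,c$, in the cyclic order given by the
orientation, put
\begin{equation}\label{eta}
\eta_t:=\frac{\d a}{a}\wedge\frac{\d b}{b}+\frac{\d b}{b}\wedge\frac{\d c}{c}
+\frac{\d c}{c}\wedge\frac{\d a}{a}=\d\ln\frac ac\wedge\d\ln\frac bc .
\end{equation}

\begin{fact}[Penner: \cite{dec}, section 2 and theorem 3.1; \cite{wpvol},
theorem A.2]\label{penner}\
\begin{enumerate}
\item The $\l$-lengths of the edges of any ideal triangulation identify the
decorated Teichm\"uller space with $\R_+^{6g-6+3n}$.
\item In these coordinates the pullback of $\w$ is $\pm2\sum_t\eta_t$, the
sign depending on the orientation convention.
\item A decorated ideal quadrilateral with consecutive sides $a,b,a',b'$ and
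diagonals $e,e'$ satisfies Ptolemy's relation $ee'=aa'+bb'$.
\end{enumerate}
\end{fact}

As in \cite{bc}, we use only the horocycle at $p_1$.

\begin{df}
A {\it based triangulation} $\Delta$ is an isotopy class of systems of
disjoint arcs from $p_1$ to itself which cut the surface into triangles and
$n-1$ once-punctured monogons.
\end{df}

To obtain one, enclose each of $p_2,\ldots,p_n$ in a loop and triangulate
the rest. Joining $p_1$ to the puncture inside each monogon completes
$\Delta$ to an ideal triangulation, which has $6g-6+3n$ edges and $4g-4+2n$
triangles. Hence the numbers of edges and of triangles of $\Delta$ itself
are
$$E=2m+1\qquad{\rm and}\qquad F=m+g.$$

Moving the horocycle at $p_i$, for $i>1$, rescales only the added arc ending
at $p_i$. Moving the horocycle at $p_1$ multiplies all edges of $\Delta$ by
a common factor. So the logarithms of the $\l$-lengths identify $\T_{g,n}$
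with the $2m$-dimensional vector space
$$W:=\R^E/\,\R\cdot(1,\ldots,1).$$
Each added triangle has two equal sides, so its form (\ref{eta}) vanishes.
Thus on $W$ we have $\w=\pm2\sum\eta_t$, summed over the $F$ triangles of
$\Delta$.

The orbits $[\Delta]$ of the mapping class group are the combinatorial types
of based triangulations, and the stabilizer of $\Delta$ is its finite
automorphism group $\Aut\Delta$. If measurable sets
$U(\Delta)\subset\T_{g,n}$ depend equivariantly on $\Delta$, then
\begin{equation}\label{unfold}
\int_{\M_{g,n}}\#\{\Delta: X\in U(\Delta)\}\,\d\vol(X)
=\sum_{[\Delta]}\frac{\vol(U(\Delta))}{|\Aut\Delta|}.
\end{equation}
Indeed, both sides are the volume of the space of pairs $(X,\Delta)$ with
$X\in U(\Delta)$, modulo the mapping class group.

\section{Triangle inequality}
Let $D(\Delta)\subset\T_{g,n}$ be the set where the $\l$-lengths of the
sides of every triangle of $\Delta$ satisfy the three non-strict triangle
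inequalities. The next proposition is a variant of lemma 5.2 in \cite{dec},
and its last step is the argument used there and in \cite{gr}. A
minimization takes the place of Penner's convex hull construction.

\begin{prop}\label{cover}
The sets $D(\Delta)$ cover $\T_{g,n}$.
\end{prop}
\begin{proof}
Fix a hyperbolic structure and a horocycle bounding an embedded
neighborhood of $p_1$. Every arc from $p_1$ to itself then has $\l\ge1$, and
only finitely many have $\l$ below a given bound, because the lifted
horoballs form a locally finite family. So we can choose $\Delta$ minimizing
the sum, over its triangles, of the product of the three sides.

Suppose that some triangle of $\Delta$ has sides $a,b,e$ with $e>a+b$, and
choose such a violation with $e$ largest. Since $e$ differs from $a$ and
$b$, the face on its other side is a monogon or another triangle.

If it is a monogon, the two faces form a punctured bigon with sides $a,b$,
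and $e$ is the loop at one corner. Replace it by the loop $e'$ at the other
corner. Let $r,r'$ be the arcs from these corners to the puncture. Ptolemy's
relation gives $er'=(a+b)r$ and $e'r=(a+b)r'$. Hence $e'=(a+b)^2/e<e$, and
$abe'<abe$ contradicts minimality.

If it is a triangle, the two faces form a quadrilateral with consecutive
sides $a,b,a',b'$. Replace $e$ by the other diagonal $e'$. By minimality
$e(ab+a'b')\le e'(a'b+ab')$. Multiplying by $e$, we get
\begin{equation}\label{flip}
\begin{split}
e^2(ab+a'b')&\le(aa'+bb')(a'b+ab')\\
&=ab\,(a'-b')^2+a'b'(a+b)^2.
\end{split}
\end{equation}
Since $a+b<e$, this forces $|a'-b'|>e$. Then the larger of $a',b'$ violates
a triangle inequality and exceeds $e$, contrary to the choice of $e$.
\end{proof}

\section{\WP volume form}
The only integral we need is the following known one. It appears in
Passare's evaluation of $\sum 1/k^2$ in \cite{pas}, and the same passage to
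angles is made in \cite{bc}.

\begin{lm}\label{area}
Let $A\subset\R^2$ be the set of points $(u,v)=(\ln\frac ac,\ln\frac bc)$,
where $a,b,c>0$ satisfy the triangle inequalities. Then $A$ has area
$\pi^2/2$.
\end{lm}
\begin{proof}
Apart from three boundary curves, $A$ is parametrized bijectively by the
angles $\alpha$, $\beta$ and $\gamma=\pi-\alpha-\beta$ of the Euclidean
triangle with sides $a,b,c$. We have $u=\ln(\sin\alpha/\sin\gamma)$ and
$v=\ln(\sin\beta/\sin\gamma)$, so
\begin{align*}
\frac{\partial(u,v)}{\partial(\alpha,\beta)}
&=(\cot\alpha+\cot\gamma)(\cot\beta+\cot\gamma)-\cot^2\gamma\\
&=\cot\alpha\cot\beta+\cot\beta\cot\gamma+\cot\gamma\cot\alpha=1.
\end{align*}
The region $\alpha,\beta>0$, $\alpha+\beta<\pi$ has area $\pi^2/2$.
\end{proof}

\begin{thm}\label{cell}
For every based triangulation,
$$\vol(D(\Delta))\le\binom Fm\pi^{2m}.$$
\end{thm}
\begin{proof}
The forms $\eta_t$ commute, and $\eta_t\wedge\eta_t=0$ by (\ref{eta}).
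Therefore
\begin{equation}\label{expand}
\frac{\w^m}{m!}=\pm2^m\sum_{|S|=m}\eta_S,\qquad
\eta_S:=\bigwedge_{t\in S}\eta_t,
\end{equation}
where $S$ runs over the $\binom Fm$ sets of $m$ triangles of $\Delta$. Let
$L_S:W\to(\R^2)^m$ record the pair $(\ln\frac ac,\ln\frac bc)$ for each
triangle in $S$. This is a linear map between spaces of the same dimension,
and $\eta_S$ is the pullback under it of the Euclidean volume form. If $L_S$
is singular, then $\eta_S=0$. Otherwise $L_S$ maps $D(\Delta)$ injectively
into $A^m$. In either case $\int_{D(\Delta)}|\eta_S|\le(\pi^2/2)^m$, and it
remains to sum over $S$.
\end{proof}

\section{Number of triangulations}
Put $q_{g,n}:=\sum_{[\Delta]}1/|\Aut\Delta|$. For an upper bound it is
enough to count all gluings, whatever surface they produce.

\begin{lm}\label{count}
We have $q_{g,n}\le(2E-1)!!/(3^FF!)$.
\end{lm}
\begin{proof}
Take $F$ oriented triangles and $n-1$ labeled oriented monogons. Their $2E$
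sides can be paired in $(2E-1)!!$ ways. The group of order $3^FF!$ that
permutes and rotates the triangles acts on the pairings. Each type
$[\Delta]$ is an orbit, of size $3^FF!/|\Aut\Delta|$.
\end{proof}

Apply (\ref{unfold}) to the sets $D(\Delta)$. The integrand is at least one
by proposition \ref{cover}, so theorem \ref{cell} and lemma \ref{count} give
\begin{equation}\label{upper}
\vol(\M_{g,n})\le q_{g,n}\binom{m+g}{m}\pi^{2m}
\le\frac{\pi^{2m}\,(4m+1)!!}{3^{m+g}\,m!\,g!}.
\end{equation}
For example, $q_{0,4}=2$, and the middle expression is then the exact volume
$2\pi^2$ of $\M_{0,4}$.

\section{Lower bound}
In \cite{gr} the lower bound for $n=1$ is quoted from \cite{wpvol}. We
include a proof, valid for all $n\ge1$, with a less good constant. The plan
is Penner's: find a region of definite volume for each triangulation, and
count the triangulations. Let $B(\Delta)\subset\T_{g,n}$ be the set where
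the ratio of any two edges of $\Delta$ is less than $\sqrt2$.

\begin{lm}\label{box}
The sets $B(\Delta)$ are disjoint, and each has volume greater than
$5^{-m}$.
\end{lm}
\begin{proof}
At a point of $B(\Delta)$ choose the horocycle so that all edges of $\Delta$
lie in $(1,\sqrt2)$, and lift $\Delta$ to the hyperbolic plane. We claim
that every geodesic $vz$ between lifts of $p_1$ which is not an edge has
$\l(vz)>\sqrt2$. Then $\Delta$ consists of the $E$ shortest arcs from $p_1$
to itself, which proves disjointness.

We use induction on the number of edges crossed by $vz$. If there are none,
$vz$ is a diagonal of a lifted monogon. Place the lifted puncture of this
monogon at $\infty$ and its vertices at the integers. Their horocycles are
translates of each other, so $\l(vz)=|v-z|\,e>2$, where $e$ is the side of
the monogon. Otherwise let $xy$ be the last edge crossed. Each of
$vx,vy,xz,yz$ crosses fewer edges than $vz$, so has $\l>1$ whether or not it
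is an edge. Ptolemy's relation gives $\l(vz)\l(xy)>2$, and the claim
follows.

To estimate the volume, fix an edge $e_0$ and use the coordinates
$\ln(e/e_0)$, $e\ne e_0$, on $W$. The maps $L_S$ have integer matrices. So
by (\ref{expand}) the density of the volume form is $2^m$ times an integer,
which is nonzero since $\w$ is symplectic. As $B(\Delta)$ contains the cube
$(0,\ln\sqrt2)^{2m}$, its volume is at least $2^m(\ln\sqrt2)^{2m}>5^{-m}$.
\end{proof}

For the count we use Chapuy's operation \cite{chap} of gluing three vertices
into one.

\begin{lm}\label{many}
For $g\ge1$ we have $2E\,q_{g,n}\ge((g-1)!)^2$.
\end{lm}
\begin{proof}
By duality, the types $[\Delta]$ correspond to connected ribbon graphs with
one boundary cycle, $F$ trivalent vertices, and $n-1$ labeled univalent
vertices. Automorphisms act freely on the $2E$ half-edges. Hence
$r_g:=2E\,q_{g,n}$ is the number of such graphs with a marked half-edge, and
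in particular $r_1\ge1$.

Given such a graph, choose three distinct edges and a side of each. Attach a
new edge at the midpoint of each, on the chosen side. The three free ends
divide the boundary cycle into consecutive paths $P_1,P_2,P_3$. Now merge
these ends into a trivalent vertex. One cyclic order at this vertex closes
up each path separately. We take the other one, which produces the single
boundary cycle $P_1P_3P_2$.

The new graph has $F+4$ trivalent vertices and inherits the marked
half-edge, so it is counted by $r_{g+1}$. Together with the merged vertex it
determines the old graph and the choices made. Therefore
$$r_{g+1}\ge\frac{8}{F+4}\binom E3r_g\ge g^2r_g,$$
where we used $E\ge3g$, $E-1\ge2g$ and $6(E-2)\ge F+4$.
\end{proof}

\section{Conclusion}
\begin{thm}\label{main}
For $g,n\ge1$ and $m=3g-3+n$,
$$\frac{((g-1)!)^2}{(4m+2)\,5^m}\le\vol(\M_{g,n})\le
\frac{\pi^{2m}\,(4m+1)!!}{3^{m+g}\,m!\,g!}.$$
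Consequently, let $0<c<1/500$ and $C>2^{10}\pi^6/3$. Then for each fixed
$n\ge1$ and all sufficiently large $g$,
$$c^g(2g)!<\vol(\M_{g,n})<C^g(2g)!,$$
and in particular
$$\lim_{g\to\infty}\frac{\ln\vol(\M_{g,n})}{g\ln g}=2.$$
\end{thm}
\begin{proof}
The upper bound is (\ref{upper}). For the lower bound apply (\ref{unfold})
to the sets $B(\Delta)$, and use lemmas \ref{box} and \ref{many}.

Now fix $n$, and write $\approx$ for equality up to a factor $\exp(o(g))$.
By Stirling's formula the lower bound is $\approx500^{-g}(2g)!$, and the
upper bound is
$$\approx\frac{\pi^{6g}\,2^{6g}\,(6g)!}{3^{4g}\,(3g)!\,g!}
\approx\left(\frac{2^6\pi^6}{3^4}\cdot\frac{6^6}{3^3\,2^2}\right)^g(2g)!
=\left(\frac{2^{10}\pi^6}{3}\right)^g(2g)!.$$
Finally, $\ln(2g)!\sim2g\ln g$.
\end{proof}

Our threshold $2^{10}\pi^6/3<3.3\cdot10^5$ is below the threshold
$2^{17}3^3/{\rm e}^2>4.7\cdot10^5$ stated for general $n$ in \cite{gr}. Two
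remarks, neither of which is used above, complete the comparison with that
paper.

\begin{rem}
The expansion (\ref{expand}) also gives theorem 6.10 of \cite{gr}, which
concerns Penner's cell of an ordinary ideal triangulation with $N=6g-6+3n$
edges and $V=4g-4+2n$ triangles. This cell is defined in $\R_+^N$ by the
strict inequalities (\ref{flip}) and by fixing the lengths of all $n$
horocycles. The former imply the triangle inequalities, as in proposition
\ref{cover}. A horocycle length is a sum of terms $a/(bc)$, so the latter
are $n$ polynomial equations of degree at most $2N$, with independent
differentials. Fixing the value of $L_S$ adds $2m=N-n$ equations linear in
the $\l$-lengths. Solutions at which $\eta_S$ is nonzero on the cell are
nondegenerate, so by B\'ezout's theorem there are at most $(2N)^n$ of them.
The volume of the cell is thus at most
$$(2N)^n\binom Vm\pi^{2m}<2^N3^VN^n(8/3)^{(N-1)/2}(2V)^n,$$
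since $2m\le N-1$ and $\pi^2<32/3$. The right side is the bound of
\cite{gr}.
\end{rem}

\begin{rem}
For $n=1$ a smaller constant than ours is displayed in section 7 of
\cite{gr}. It relies on a count of $\approx(6/{\rm e})^{2g}(2g)!$ cells.
However, the exact formula $r_g=2(6g-3)!/(12^g\,g!\,(3g-2)!)$ of Walsh and
Lehman \cite{wl} shows that there are $\approx6^{2g}(2g)!$ cells. Our bound
$\binom{4g-2}{g}\pi^{6g-4}$ for a single cell is smaller than the one used
there, so with the correct count our constant is the better one in this case
too.
\end{rem}

\begin{thebibliography}{99}
\bibitem{bc}{T.~Budd, N.~Curien {\it Random punctured hyperbolic surfaces \&
the Brownian sphere}, preprint arXiv:2508.18792}
\bibitem{chap}{G.~Chapuy {\it A new combinatorial identity for unicellular
maps, via a direct bijective approach}, Adv. in Appl. Math. {\bf 47} (2011),
874--893}
\bibitem{cde}{S.~Charbonnier, F.~David, B.~Eynard {\it Local properties of
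the random Delaunay triangulation model and topological 2D gravity},
arXiv:1701.02580}
\bibitem{gr}{S.~Grushevsky {\it Explicit upper bound for the \WP volumes},
Math. Ann. {\bf 321} (2001), 1--13. Numbering and constants are quoted from
the draft of December 9, 1999, arXiv:math/0003217}
\bibitem{lx}{K.~Liu, H.~Xu {\it Uniform asymptotics and the \WP constant},
preprint arXiv:2610.33752}
\bibitem{mir}{M.~Mirzakhani {\it Growth of \WP volumes and random hyperbolic
surfaces of large genus}, J.~Differential Geometry {\bf 94} (2013),
267--300}
\bibitem{mz}{M.~Mirzakhani, P.~Zograf {\it Towards large genus asymptotics
of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal.
{\bf 25} (2015), 1258--1289}
\bibitem{pas}{M.~Passare {\it How to compute $\sum 1/n^2$ by solving
triangles}, Amer. Math. Monthly {\bf 115} (2008), 745--752}
\bibitem{dec}{R.~C.~Penner {\it The decorated Teichm\"uller space of
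punctured surfaces}, Comm. Math. Phys. {\bf 113} (1987), 299--339}
\bibitem{wpvol}{R.~C.~Penner {\it \WP volumes}, J.~Differential Geometry
{\bf 35} (1992), 559--608}
\bibitem{st}{G.~Schumacher, S.~Trapani {\it Estimates of \WP volumes via
effective divisors}, Comm. Math. Phys. {\bf 222} (2001), 1--7}
\bibitem{wl}{T.~R.~S.~Walsh, A.~B.~Lehman {\it Counting rooted maps by
genus.~I}, J.~Combin. Theory Ser.~B {\bf 13} (1972), 192--218}
\bibitem{wang}{Q.~Wang, Z.~Li, B.~Qiu, S.~Wang, Y.~Zhong, K.~Chen, R.~Xia
{\it Uniform large-genus asymptotics of \WP volumes and phase transitions of
random hyperbolic surfaces}, preprint arXiv:2610.35492}
\end{thebibliography}
\end{document}
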